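\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,epigraph,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{EL}

\title{Existence of Finite Group Actions on a Given Mixing SFT}
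\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setlength{\epigraphrule}{0pt}
\epigraph{\dots\ a question for another generation.}{-- M. Boyle \cite{Boy13}}

\begin{abstract}
Let $G$ be a finite group with cyclic Sylow subgroups and let $X$ be a mixing shift of finite type. We show that the dimension module and the periodic points give the only obstructions to the existence of a $G$-action on $X$ with prescribed non-free part. The action is constructed on $X$ itself, without passing to a power or to a shift equivalent system.

As a consequence, it is decidable whether a mixing shift of finite type admits a free action of a given finite cyclic group. We also determine, up to conjugacy, the fixed point sets of inert automorphisms of prime order, and in particular those of the involutions of the full $2$-shift.
\end{abstract}

\section{Introduction and Main Results}

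Adding $1$ in every coordinate defines a free action of $\Z/p\Z$ on the full $p$-shift. The golden mean shift has no such action, because its only $\sigma$-fixed point would be fixed by the whole group. For a typical shift of finite type (SFT) one sees neither a symmetry nor an obstruction.

\begin{quest}\label{q1}
Can one decide whether a given SFT admits a free action of $\Z/p\Z$ by automorphisms?
\end{quest}

The epigraph refers to this question, which is recalled as open in Epperlein's paper on free inert $G$-SFTs \cite{Epp23}. A companion question goes back to Smillie, see \cite{Lon09}.

\begin{quest}\label{q2}
Which subshifts are fixed point sets of involutions of the full $2$-shift, or of another given mixing SFT?
\end{quest}

The known existence theorems change the ambient shift. Call an action \emph{inert} if it is trivial on the dimension group. Kim and Roush \cite{KR97} proved that a periodic point condition of Boyle and Handelman on a mixing SFT $X$ produces a free inert $\Z/p\Z$-action on some SFT shift equivalent to $X$. Long \cite{Lon09} proved a similar theorem for fixed point sets of inert involutions when $\zeta_X\equiv1 \bmod 2$, again up to shift equivalence. Since shift equivalence does not imply conjugacy \cite{KR99}, these theorems do not put an action on $X$.

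Our main theorem does. Its input is an \emph{admissible $G$-model} $(\Sigma,M)$, see Definition~\ref{def:model}. Here $\Sigma$ is a $G$-graph which carries the non-free points, and $M$ is an equivariant square polynomial matrix which presents the dimension module of $X$. Admissibility means that the numbers of free periodic orbits forced by these data are non-negative. Every faithful action has such a model (Proposition~\ref{prop:nec}). All our mixing SFTs have positive entropy.

\begin{thm}[Main theorem]\label{thm:main}
Let $G$ be a finite group and let $(\Sigma,M)$ be an admissible $G$-model for a mixing SFT $X$. Then $G$ acts on a mixing SFT $Y$, shift equivalent to $X$, in such a way that
\begin{enumerate}[(a)]
\item the dimension module of $Y$ is equivariantly isomorphic to $\cok M$,
\item $Y$ contains an equivariant copy of $X_\Sigma$, and $G$ acts freely on its complement.
\end{enumerate}
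If all Sylow subgroups of $G$ are cyclic, then one can take $Y=X$.
\end{thm}

This answers Question~\ref{q1} for mixing SFTs. No inertness is assumed.

\begin{thm}[Deciding the existence of free actions]\label{thm:dec}
There is an algorithm which, given a mixing SFT $X$ and a finite cyclic group $G$, decides whether $G$ acts freely on $X$ by automorphisms.
\end{thm}

For inert actions the criterion is explicit. Write $D_A$ for the dimension module of $X_A$ and $o_k(A)$ for its number of orbits of length $k$.

\begin{thm}[Fixed point sets of inert automorphisms]\label{thm:fix}
Let $p$ be prime, let $X_A$ be mixing, and let $X_C$ be an SFT which is empty or has smaller entropy. Put $n_k=o_k(A)-o_k(C)$. Then $X_A$ has an inert automorphism of order $p$ whose fixed point set is conjugate to $X_C$ if and only if
\begin{enumerate}[(i)]
\item $D_A/pD_A\cong D_C/pD_C$ as $\mathbb{F}_p[t]$-modules, and
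\item $n_k\ge (p-1)\sum_{i\ge1,\ p^i\mid k}p^{-i}\,n_{k/p^i}$ for all $k\ge 1$.
\end{enumerate}
\end{thm}

For empty $X_C$ this shows that the Boyle--Handelman condition gives a free inert action on $X_A$ itself. Finite order automorphisms of full shifts are inert (see \cite[Section 6]{Epp23}), and their fixed point sets are SFTs. So we obtain the following answer to Question~\ref{q2}.

\begin{cor}[Fixed point sets in full shifts]\label{cor:full}
A subshift is conjugate to the fixed point set of an automorphism of prime order $p$ of the full $m$-shift if and only if it is conjugate to an SFT $X_C$, empty or of entropy less than $\log m$, which satisfies (ii) for $A=(m)$ and
\[\det(I-tC)\equiv 1-mt \pmod p.\]
\end{cor}

\begin{exam}[Involutions of the full $2$-shift]
The golden mean shift has $\det(I-tC)=1-t-t^2$, so it is not the fixed point set of an involution of the full $2$-shift. The SFT given by two cycles of length $3$ through a common vertex has determinant $1-2t^3$ and $(n_k)=(2,1,0,3,6,8,\dots)$. It satisfies (ii), so it is such a fixed point set.
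\end{exam}

Here is the idea of the proof. We present $X$, and a $G$-SFT with the right dimension module, by polynomial matrices close to one non-negative matrix of power series. Near such a matrix, matrices with negative coefficients still define SFTs. Two of these with isomorphic modules are conjugate once an element of the finite group $K_1(\Z[t],t^L)$ vanishes. By twisting the $G$-SFT we can change this element by anything in the image of the transfer from $\Z G[t]$, and this transfer is onto if the Sylow subgroups are cyclic.

We do not know whether the hypothesis on Sylow subgroups is necessary. We do not treat non-mixing SFTs, fixed point sets with a prescribed embedding, or uniqueness of the actions.

Several ingredients have a history. Elementary operations on polynomial matrices as conjugacies are due to Kim, Roush and Wagoner, see \cite{BW04}. The use of paths of real matrices is inspired by \cite{BKR13}, and the role of $K_2$ of truncated polynomial rings by \cite{Wag00}. Dividing short orbits out of a determinant is the strategy of \cite{KOR00}, and loop systems are manipulated similarly in \cite{BBG06}. Lemma~\ref{lem:pres} combines the marker method \cite{BLR88} with the simplest case of the cluster method \cite{GJ79}. The necessary conditions on periodic points come from Fiebig's work \cite{Fie93}.

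Section~\ref{sec:pre} defines models. Sections~\ref{sec:neg} and~\ref{sec:bases} develop presentations with negative coefficients, and Section~\ref{sec:round} proves the conjugacy criterion. Section~\ref{sec:eq} constructs the $G$-SFT, and Section~\ref{sec:main} proves the main theorem. The last two sections contain the applications.

\section{Preliminaries}\label{sec:pre}

We refer to \cite{LM} for background. Every edge $e$ of a graph has a length $|e|\ge1$. We identify a graph with the matrix $\Gamma$ whose $(i,j)$ entry is the sum of $t^{|e|}$ over the edges from $i$ to $j$. Sets of paths define matrices in the same way, and inequalities are meant coefficientwise. For finite $\Gamma$ we obtain the SFT $X_\Gamma$ by subdividing each edge $e$ into $|e|$ edges. Its \emph{dimension module} is the $\Z[t]$-module $\cok(I-\Gamma)$, where $\cok M$ denotes row vectors modulo the rows of $M$. This is the dimension group, with $t$ acting as the inverse of the shift. Mixing SFTs are shift equivalent if and only if their dimension modules are isomorphic.

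Throughout, $X=X_A$ for a primitive integer matrix $A$ with Perron value $\lambda>1$, and
\[\rho=1/\lambda,\qquad d=\det(I-tA),\qquad D=\cok(I-tA).\]
We write $e_{ij}$ for the matrix units and $E_{ij}(x)=I+xe_{ij}$. If $x$ is a row vector with $x_i=0$, then $E_i(x)=\prod_jE_{ij}(x_j)$.

Let $\Omega$ be a finite $G$-set. Let $\cR$ be the ring of integer $\Omega\times\Omega$ matrices which are \emph{invariant}, that is, $Y_{gi,gj}=Y_{ij}$. Let $\cT$ be the ideal spanned by the sums $\sum_ge_{gi,gj}$. Two such sums are equal or have disjoint supports. Hence the non-negative elements of $t\cT[t]$ are exactly the $G$-graphs on $\Omega$ with free action on the edges. On a free orbit of vertices we identify invariant matrices with $\Z G$ in the usual way.

Put $\tr_gY=\sum_iY_{i,gi}$. For an invariant matrix $S$ of real power series with $S(0)=I$, define \emph{Lefschetz numbers} $\ell_k$ and \emph{orbit numbers} $c_k$ by
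\begin{align}
\sum_k\ell_k(S,g)t^k&=-t\frac{d}{dt}\tr_g\log S,\notag\\
\ell_k(S,g)&=|C_G(g)|\sum_{j\mid k}j\sum_{[h]:\ h^{k/j}\in[g]}c_j(S,[h]).\label{eq:orb}
\end{align}
Here $[h]$ runs over conjugacy classes and $C_G(g)$ is the centralizer. Both kinds of numbers are additive under products and direct sums.

For a finite $G$-graph, $\ell_k(I-\Gamma,g)$ counts the points with $\sigma^kx=gx$. The element $1-ht^j$ of $\Z G[t]$ has $c_j([h])=1$ and no other non-zero orbit number. So a $\langle\sigma\rangle\times G$-orbit of periodic points on which $G$ acts freely contributes $1$ to exactly one orbit number.

For polynomial $M$, decomposing into eigenspaces of $g$ gives
\begin{equation}\label{eq:eig}
\ell_k(M,g)=\sum_i\omega_i\lambda_i^k,
\end{equation}
where $(\omega_i,\lambda_i)$ are the joint eigenvalues of $g^{-1}$ and $t^{-1}$ on $\cok M\otimes\mathbb{C}$.

\begin{lem}[Integrality]\label{lem:int}
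Every $S\in I+t\cT[[t]]$ has integer orbit numbers.
\end{lem}
\begin{proof}
Multiplying by factors $(I-Yt^k)^{\pm1}$ with $0\le Y\in\cT$, we can make $S\equiv I$ modulo any power of $t$. The orbit numbers of $I-Yt^k$ count orbits.
\end{proof}

\begin{defn}[Models]\label{def:model}
A \emph{$G$-model} for $X$ consists of a finite $G$-graph $\Sigma$ on a $G$-set $\Omega$, isolated vertices allowed, and a matrix
\[M\in I-\Sigma+t\cT[t]\]
such that $\cok M\cong D$ as $\Z[t]$-modules and $X_\Sigma$ is empty or has entropy less than $\log\lambda$. It is \emph{admissible} if all orbit numbers of $M(I-\Sigma)^{-1}$ are non-negative.
\end{defn}

Note that $\det M=d$, since the determinant generates the Fitting ideal of the cokernel and $M(0)=I$.

\begin{prop}[Necessity]\label{prop:nec}
Every faithful action of $G$ on $X$ satisfies (a) and (b) for some admissible model. For a free action one can take $\Omega$ free and $\Sigma$ without edges. For $G=\Z/p\Z$ one can take for $X_\Sigma$ the fixed point set.
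\end{prop}
\begin{proof}
Present the action by automorphisms of an irreducible graph $\Gamma$ \cite[Proposition 2.9]{BLR88}. In a higher block presentation some edge has trivial stabilizer, and for a free action all vertices do. Let $\Sigma$ consist of the edges with non-trivial stabilizer, and let $M=I-\Gamma$. The orbit numbers count the periodic orbits outside $X_\Sigma$.
\end{proof}

A power series is \emph{convergent} if its radius of convergence exceeds $\rho$. It is \emph{thick} if its coefficients tend to $+\infty$. We fix $r\in(\rho,1)$ so close to $\rho$ that $\rho$ is the only zero of $d$ in $|t|\le r$ and that the finitely many convergent series chosen in a construction converge at $r$. Let $W$ be the Banach algebra of real series with
\[\|f\|=\sum_k|f_k|r^k<\infty.\]
The norm of a matrix is the sum of the norms of its entries. An integer series of norm less than $r^L$ vanishes modulo $t^L$. An element of $W$ which vanishes at $\rho$ is divisible by $d$ in $W$, and this division is a bounded operator.

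Let $R$ be $\Z[t]$ or $\Z G[t]$. As usual $\GL_n(R,t^L)$ consists of the invertible matrices congruent to $I$ modulo $t^L$, and $\EL_n(R,t^L)$ is the normal closure in $\EL_n(R)$ of the $E_{ij}(x)$ with $x\in t^LR$. We use two facts, valid for $n\ge4$.
\begin{enumerate}[(K1)]
\item The map $\GL_n(R,t^L)/\EL_n(R,t^L)\to K_1(R,t^L)$ is bijective \cite{Bas68,Vas69}.
\item The group $\EL_n(\Z[t],t^{2L})$ is contained in the group generated by the $E_{ij}(t^k)$ with $k\ge L$ \cite{Tit76}.
\end{enumerate}

\section{Matrices With Negative Coefficients}\label{sec:neg}

We interpret negative coefficients as forbidden paths. A \emph{frame} is a triple $(\cA,\cC,\cZ)$ of disjoint finite sets of edges. A \emph{marker word} is a path $\alpha p\zeta$ with $\alpha\in\cA$, $\zeta\in\cZ$ and $p$ a possibly empty path in $\cC$. Distinct occurrences of marker words in a path never overlap.

A \emph{presentation} of a polynomial matrix $M$ over the frame consists of a finite graph $\Gamma$ containing the frame and a finite set $F$ of marker words with
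\[M=I-\Gamma+F.\]
Let $X_{\Gamma,F}\subseteq X_\Gamma$ be the SFT obtained by forbidding $F$.

\begin{lem}[Presentations]\label{lem:pres}
The conjugacy class of $X_{\Gamma,F}$ depends only on $M$ and the frame. Its dimension module is $\cok M$. If $G$ acts on $\Gamma$ preserving $F$, this identification is equivariant.
\end{lem}
\begin{proof}
Let $w\notin F$ be a marker word and $e$ a new edge with the same endpoints and length. Replacing every occurrence of $w$ by $e$ is a conjugacy from $X_{\Gamma,F}$ to $X_{\Gamma+e,F+w}$, because marker words do not overlap. In this way we can enlarge the forbidden sets of two presentations to their union. The two graphs then have the same matrix, so they are isomorphic over the frame.

Call the non-empty proper prefixes of words in $F$ \emph{prefixes}. Write $\tau(p)$ for the terminal vertex of a path $p$. At most one suffix of $p$ is a prefix. Let $[p]$ be this suffix if it exists and $\tau(p)$ otherwise. Then $X_{\Gamma,F}$ is the edge shift whose states $u$ are the vertices and the prefixes, with an edge of length $|e|$ from $u$ to $[ue]$ whenever $ue$ is a path not in $F$.

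Let $x_u$ be the generators of its dimension module, and put $y_u=x_{\tau(u)}-x_u$ for each prefix $u$. Subtracting the relation for $u$ from the one for $\tau(u)$ gives
\[y_u=\sum_{ue\text{ a prefix}}t^{|e|}y_{ue}+\sum_{ue\in F}t^{|e|}x_{\tau(e)}.\]
These relations are equivalent to $y_u=\sum_{uv\in F}t^{|v|}x_{\tau(v)}$. Substituting this in the relations for the vertices gives the rows of $M$.
\end{proof}

\begin{lem}[Edge moves]\label{lem:edge}
Let $(\Gamma,F)$ present $M$, and let $e\notin\cA\cup\cZ$ be an edge from $i$ to $j\ne i$. Replace $e$ by new edges $ef$, one for each edge $f$ leaving $j$. This gives a presentation of $E_{ij}(t^{|e|})M$, with conjugate SFT, over the frame
\[(\cA\cup e\cA,\ (\cC\setminus e)\cup e\cC,\ \cZ\cup e\cZ)\ \text{ if }e\in\cC,\qquad(\cA\cup e\cA,\ \cC,\ \cZ)\ \text{ otherwise}.\]
\end{lem}
\begin{proof}
Merging each $e$ with its successor is a conjugacy of edge shifts. The forbidden words become the recodings of the words $w\in F$, and of $ew$ for those $w\in F$ which start at $j$. These are marker words of the new frame. The new matrices are $\Gamma-t^{|e|}e_{ij}(I-\Gamma)$ and $F+t^{|e|}e_{ij}F$.
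\end{proof}

Reversing time gives the same statement for right multiplication.

\begin{defn}[Bases]
A \emph{base} is a square matrix $B$ of convergent series in $t\Z_+[[t]]$ with $\det(I-B)=d$, together with a vertex $0$, the \emph{hub}, such that all entries in row $0$ and column $0$ are thick.
\end{defn}

Since $\rho$ is the least positive zero of $d$, the irreducible matrix $B(\rho)$ has spectral radius $1$. Its proper principal submatrices have smaller spectral radius.

A \emph{frame for $B$} is a frame of edges of $B$ with the following properties. The set $\cA$ contains an edge from every vertex to $0$, and $\cZ$ contains an edge from $0$ to every vertex. The set $\cC$ contains a loop at $0$, and for some $\mu>1/r$ and all large $k$ there are at least $\mu^k$ paths of length $k$ from $0$ to $0$ in $\cC$.

Such frames exist. As $B(r)$ has spectral radius greater than $1$, we can take for $\cC$ all edges up to a large length, and choose $\cA$ and $\cZ$ among the longer edges.

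We say that a function $\Xi$ on the polynomial matrices near $H$ is \emph{locally invariant at $H$} if for some $\varepsilon>0$ we have $\Xi(M)=\Xi(EM)=\Xi(ME)$ whenever $\|M-H\|<\varepsilon$ and $E=E_{ij}(\pm t^k)$ with $r^k<\varepsilon$.

\begin{lem}[The SFTs near a base]\label{lem:loc}
Fix a frame for $B$. Every polynomial matrix $M$ near $I-B$ has a presentation over it, in which $\Gamma$ can be chosen to contain any given finite subgraph of $B$. The resulting conjugacy class $\Xi_B(M)$ is locally invariant at $I-B$. Two frames for $B$ give the same function near $I-B$.
\end{lem}
\begin{proof}
There is $k_0$ such that any two vertices are joined by at least $r^{-k}$ marker words of each length $k\ge k_0$. Hence every non-negative polynomial matrix of norm less than $r^{k_0}$ is the matrix of a set of marker words. Let $\Gamma_0\subseteq B$ be finite and contain the frame. The negative part of $I-M-\Gamma_0$ has norm at most $\|I-M-B\|$, and we take it as $F$.

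For invariance, add one more word of length $k$ from $i$ to $j$ to this $F$. Then $\Gamma$ acquires a corresponding edge $e$ outside the frame. Lemma~\ref{lem:edge} gives a presentation of $E_{ij}(t^k)M$ over an enlarged frame, and its forbidden set still has small norm. By Lemma~\ref{lem:pres} we may exchange this set for marker words of the original frame. Inverses and right multiplications follow by symmetry.

If one frame is contained in another, a presentation over the smaller one whose graph contains the larger one serves for both. Given two frames, choose $\cA'',\cZ''$ among the edges used by neither. Then
\[(\cA,\cC,\cZ)\subseteq(\cA\cup\cA'',\cC,\cZ\cup\cZ'')\supseteq(\cA'',\cC,\cZ'')\subseteq(\cA'',\cC\cup\cC',\cZ''),\]
and the same chain exists for $(\cA',\cC',\cZ')$.
\end{proof}

\begin{lem}[Conjugated elementary matrices]\label{lem:conj}
Let $\Xi$ be locally invariant at a matrix $H$ of size at least $3$, and let $P\in\EL(\Z[t])$. Then $\Xi(M)=\Xi(EM)=\Xi(ME)$ for $E=PE_{ij}(x)P^{-1}$, provided $\|M-H\|$ and $\|x\|$ are small enough.
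\end{lem}
\begin{proof}
Let $x=\pm t^k$. By the Steinberg relations and induction on the length of $P$, the matrix $E$ is a product of boundedly many $E_{ab}(\pm t^{k'})$, where $k'$ tends to infinity with $k$. To conjugate $E_{ij}(t^k)$ by $E_{ji}(y)$, first write it as the commutator of $E_{il}(t^{\lfloor k/2\rfloor})$ and $E_{lj}(t^{\lceil k/2\rceil})$. A general $x$ is treated one monomial at a time, and all intermediate matrices stay near $H$.
\end{proof}

We use two operations on non-negative convergent matrices $B$.

A \emph{row move} replaces $I-B$ by $I-B'=E_i(x)(I-B)$, where $x$ is a row of convergent series in $t\Z_+[[t]]$ and $B'\ge0$ is required. \emph{Column moves} are defined symmetrically. Apply the monomials of $x$ in order of increasing degree. After a monomial of degree $k$, the current matrix dominates $B'$ in degrees up to $k$ and dominates $B$ in higher degrees. So each truncation $x_{\le m}$ is realized by finitely many edge moves.

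The \emph{splitting} of a vertex $i$ along a row $a$, with $0\le a\le B_{i,\cdot}$, creates a vertex $i'$, transfers the edges $a$ from $i$ to $i'$, and then copies column $i$ to column $i'$. The result $B'$ satisfies
\begin{equation}\label{eq:split}
I-B'=E_{ii'}(-1)\,\bigl((I-B)\oplus1\bigr)\,E_{i'}(-a)\,E_{ii'}(1).
\end{equation}

We say that $B'$ \emph{refines} $B$ if it is reached by finitely many moves, splittings and renumberings of vertices, passing only through bases.

\begin{prop}[Transport along refinements]\label{prop:trans}
Let $B'$ refine $B$. There are $P_m,Q_m\in\GL(\Z[t])$, converging in $W$ to matrices $P,Q$ with $P((I-B)\oplus I)Q=I-B'$, and there is $\varepsilon>0$ such that
\[\Xi_B(M)=\Xi_{B'}(P_m(M\oplus I)Q_m)\qquad\text{if }\|M-(I-B)\|<\varepsilon\text{ and }m>1/\varepsilon.\]
\end{prop}
\begin{proof}
It suffices to treat one step. For the move of a single edge $e$, choose a frame with $e\in\cC$. The new frame in Lemma~\ref{lem:edge} is a frame for $B'$, since every path in $\cC$ which ends with a loop recodes to a path in the new middle set.

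For a general row move put $P_m=E_i(x_{\le m})$ and $I-B_m=P_m(I-B)$. Fix a frame for $B'$. Choose $m_0$ so large that $B_{m_0}$ contains this frame and that $\|B_{m_0}-B'\|$ and $\|x_{>m_0}\|$ are small compared with the constant of local invariance of $\Xi_{B'}$. Finitely many edge moves give
\[\Xi_B(M)=\Xi_{B_{m_0}}(P_{m_0}M)=\Xi_{B'}(P_{m_0}M).\]
Local invariance takes care of the remaining monomials of $x_{\le m}$.

For a splitting use \eqref{eq:split} with $a_{\le m}$ in place of $a$. Since $B'$ is a base, there is a frame for $B$ in which $\cA$, $\cZ$ and some loop of $\cC$ at $0$ avoid $a$. Present $M$ with $\Gamma\supseteq a_{\le m}$ and split $\Gamma$ along $a_{\le m}$. This is a conjugacy. Each forbidden word has one lift for each lift of its terminal vertex, and no lift starts at $i'$. So we obtain a presentation of $P_m(M\oplus1)Q_m$. For large $m$ the lifted frame becomes a frame for $B'$ when we add to $\cA$ one unused edge from $i'$ to $0$.
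\end{proof}

\begin{cor}[Adding identity blocks]\label{cor:ext}
For every $s$ there is a function $\Xi$, locally invariant at $(I-B)\oplus I_s$, with $\Xi(M\oplus I_s)=\Xi_B(M)$ for $M$ near $I-B$.
\end{cor}
\begin{proof}
We may assume $s\ge2$. Split the hub $s$ times, each time along half of its loops, to obtain a base $B'$. Fix a large $m$ and put $\Xi(M)=\Xi_{B'}(P_mMQ_m)$. Now apply Lemma~\ref{lem:conj}.
\end{proof}

\section{Common Refinements of Bases}\label{sec:bases}

In this section we show that $X$ occurs near a base, and that any two bases can be compared.

\begin{lem}[Thickening]\label{lem:thick}
An irreducible matrix with one thick entry can be changed by moves into a matrix with only thick entries. No entry loses thickness on the way.
\end{lem}
\begin{proof}
Suppose $B_{ij}$ is thick and $B_{jl}\ne0$. If $i\ne j$, the row move by $E_{ij}(\lfloor B_{ij}/2\rfloor)$ makes $B_{il}$ thick. If $i=j\ne l$, the column move of one edge from $i$ to $l$ does so. Neither move makes an entry zero or destroys thickness. Use this and its transpose repeatedly.
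\end{proof}

\begin{prop}[A base for $X$]\label{prop:baseX}
There is a base $B_X$ which is a limit in $W$ of finite graphs $\Gamma$ with $X_\Gamma\cong X$.
\end{prop}
\begin{proof}
Being such a limit is preserved by moves. Indeed, if $\Gamma$ agrees with $B$ up to degree $m$, the edge moves realizing $x_{\le m}$ can be applied to $\Gamma$. By Lemma~\ref{lem:thick} it therefore suffices to produce one thick entry in an irreducible matrix.

The shift $X$ contains a proper mixing SFT of positive entropy, for instance by Krieger's embedding theorem. In a higher block graph of $X$ it is given by a primitive induced subgraph $Z$. Let $i$ be a vertex outside $Z$ whose row $R$ of edges into $Z$ is non-zero. Put $z=t^b/(1-t)^2$. By the Perron--Frobenius theorem,
\[x=\bigl(R-(z,\dots,z)\bigr)(I-Z)^{-1}\]
is convergent, and it is non-negative for large $b$. The move $E_i(x)$ replaces $R$ by $(z,\dots,z)$ and decreases no other entry.
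\end{proof}

\begin{prop}[Common refinements]\label{prop:common}
Any two bases have a common refinement.
\end{prop}
\begin{proof}
Call a base a \emph{star} if every edge between distinct vertices starts or ends at the hub. Its \emph{list} consists of the series $a_w=B_{ww}$ for $w\ne0$. The \emph{return series}
\[q=B_{00}+\sum_wB_{0w}B_{w0}/(1-a_w)\]
is thick. It is determined by the list, since $d=(1-q)\prod_w(1-a_w)$. We have four operations.

(S1) \emph{Every base is refined by a star with thick list.} Apply Lemma~\ref{lem:thick} and then Gaussian elimination. For each $w\ne0$ in turn, the moves $E_{iw}(B_{iw}/(1-B_{ww}))$ with $i\ne0,w$ and the corresponding column moves remove the edges between $w$ and the other vertices different from $0$. No other entry decreases.

(S2) \emph{In a star, all $B_{0w}$ and $B_{w0}$ can be replaced by any thick $z$ which lies below all of them.} Use the moves $E_{0w}((B_{0w}-z)/(1-a_w))$ and their transposes. In particular two stars with the same list have a common refinement.

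(S3) \emph{If $0\le a\le a_w$, then $a_w$ can be replaced by the two entries $a$ and $(a_w-a)/(1-a)$.} Split $w$ along the loops $a$ and half of its edges to the hub. Then apply the elimination step to the new vertex.

(S4) \emph{If $a$ is thick, $0\le a\le q$, and $a_k\le q_k/2$ for large $k$, then $a$ can be appended to the list.} Apply (S2) with $z$ of high order and at most half of every $B_{0w}$ and $B_{w0}$. Then $B_{00}\ge 3q/4$, and $B_{00}$ agrees with $q$ in low degrees. So $B_{00}-a$ is non-negative and thick. Split the hub along $a$ and apply the elimination step to the new vertex. The new return series is $(q-a)/(1-a)$.

Now start with two stars with thick lists. Choose $1<\mu<\nu<\lambda$ such that $a(1/\mu)<1$ for all entries $a$ of both lists. Let $N$ be large. The constants below do not depend on $N$.

Using (S3), split off shortest loops until each entry $a$ has been replaced by monomials of degree at most $N$ and a thick remainder $\tau$ of order greater than $N$. Since $1/(1-\tau)\le1/(1-a)$, the coefficients of $\tau$ are $O(\mu^k)$.

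Next, while $q$ has order $k\le N$, append $t^k+z$ by (S4), where $z$ is thick, of order greater than $2N+1$, with $z_j\le\min(j,q_j/2)$. Split this entry into $t^k$ and the remainder $z/(1-t^k)$. The series $z$ do not affect $q$ modulo $t^{2N+2}$, so the number of steps is finite and independent of them. We choose their orders so high that the sum of these remainders has coefficients at most $\mu^k$.

Recall that $d=\prod_k(1-t^k)^{o_k(A)}$. Hence both lists now contain $t^k$ exactly $o_k(A)$ times for each $k\le N$. The other entries, the remainders, are thick and have order greater than $N$. Their sum over both lists has coefficients $O(\mu^k)$. Both return series therefore have coefficients $o_k(A)-O(\mu^k)$ for $N<k\le2N+1$.

As $o_k(A)\sim\lambda^k/k$, for large $N$ both return series dominate $2f$, where
\[f=\sum_{k=N+1}^{2N+1}\lceil\nu^k\rceil t^k+z\]
for a suitable thick $z$. Append $f$ to both lists. The new return series dominate $f/(1-f)$, whose $k$-th coefficient is at least $\nu^k$ for every $k>N$. For large $N$ this is at least twice the sum of all remainders. So (S4) lets us append to each list, one at a time, the remainders of the other. The two lists are then equal.
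\end{proof}

\section{Approximating Real Equivalences}\label{sec:round}

Let $\Omega$ be a $G$-set with at least two free orbits.

\begin{lem}[Matrices of trace zero]\label{lem:span}
The group $\{Y\in\cT:\tr_gY=0\text{ for all }g\}$ is spanned by a finite set $\cN$ of matrices $(I+v)u(I-v)$. Here $u\in\cT$ is supported on a block $O\times O'$ for two different orbits, and $v\in\cR$ is supported on $O'\times O$.
\end{lem}
\begin{proof}
These matrices have square zero, hence trace zero, and they equal $u+vu-uv-vuv$. So their span contains the off-diagonal blocks of $\cT$ and the elements $uv-vu$. Every element of a diagonal block of $\cT$ is a sum of products which factor through a given free orbit. Modulo the span we can thus move everything to one free orbit, that is, into $\Z G$. Passing through a second free orbit gives $gh\equiv hg$. Finally, a combination of representatives of the conjugacy classes with zero traces is zero.
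\end{proof}

A \emph{transvection of level $L$} is a matrix $I+x\eta$ with $\eta\in\cN$ and $x\in t^L\Z[t]$. It belongs to $I+t^L\cT[t]$, and to $\EL(\Z[t],t^L)$ if we forget $G$. A \emph{short word} is a product of at most $|\cN|$ such transvections with $\|x\|=O(r^L)$. All implied constants are independent of $L$.

Let $\cS_L$ be the group of invariant matrices $S$ over $W$ with $S\equiv I\bmod t^L$ and with all Lefschetz numbers zero. Its elements have determinant $1$, and for trivial $G$ it is $\SL_n(W,t^L)$. The homotopy $S(t)\mapsto S(st)$ shows that $\cS_L$ is contractible.

\begin{lem}[Tracking]\label{lem:track}
Let $L$ be large and let $S_s$ be a path in $\cS_L$ with $S_0=I$. There is a step function $a(s)$ with $a(0)=I$, whose jumps are right multiplications by short words, such that
\[\|a(s)^{-1}S_s-I\|=O(r^L)\quad\text{for all }s,\]
with a constant independent of the path. The same holds with left and right exchanged.
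\end{lem}
\begin{proof}
Let $S=I+Y\in\cS_L$ with $Y$ small. Since $\tr_g\log S=0$, we have $\|\tr_gY\|=O(\|Y\|^2)$. As $\cT$ has finite index in $\cR$, Lemma~\ref{lem:span} gives $Y=\sum y_\eta\eta+O(\|Y\|^2)$ with $y_\eta\in t^LW$ of norm $O(\|Y\|)$. Choose $x_\eta\in t^L\Z[t]$ within $2r^L/(1-r)$ of $y_\eta$, and put $a=\prod(I+x_\eta\eta)$. Then
\[\|a^{-1}S-I\|=O(r^L+\|Y\|^2).\]
So there is a constant $K$ with the following property for large $L$: if $\|S-I\|\le2Kr^L$, then $\|a^{-1}S-I\|\le Kr^L$ for a short word $a$. Subdivide the path so finely that $S_s^{-1}S_{s'}$ is within $Kr^L/2$ of $I$ on each piece, and apply this at the end of each piece. For the other side, track $S_s^{-1}$.
\end{proof}

\begin{lem}[Real equivalences]\label{lem:real}
Let $H\equiv H'\bmod t^L$ be invariant matrices over $W$ with constant term $I$, determinant $d$ and the same Lefschetz numbers. Suppose $\ker H(\rho)$ is spanned by an invariant vector $v$. Then $H'=aHb$ with $a,b\in\cS_L$.

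Suppose that $G$ is trivial and that $H,H'$ are near a fixed matrix $H_0$ of determinant $d$. Normalize kernel vectors by a fixed linear form which is non-zero on $\ker H_0(\rho)$. Then we can arrange that $b(\rho)v'=v$ for the kernel vector $v'$ of $H'(\rho)$, and that $a,b=I+O(\|H-H'\|)$.
\end{lem}
\begin{proof}
The kernels at $\rho$ are lines, since $\rho$ is a simple zero of $d$. The Lefschetz numbers determine the determinant on the invariant vectors, so $v'$ is invariant too. Take an invariant row vector $\varphi$ and normalize so that $\varphi v=\varphi v'=1$. Put
\[b=I-(t/\rho)^L(v'-v)\varphi,\qquad a=H'b^{-1}\adj(H)/d.\]
The matrix $(v'-v)\varphi$ has square zero, so $b\in\cS_L$, and $b(\rho)v'=v$. The columns of $\adj H(\rho)$ are multiples of $v$. Hence the numerator of $a$ vanishes at $\rho$, and $a\in\cS_L$.

In the second situation $|v'-v|=O(|H'(\rho)-H(\rho)|)=O((\rho/r)^L\|H'-H\|)$. This gives the bound for $b$. The bound for $a$ follows from $a-I=(H'b^{-1}-H)\adj(H)/d$.
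\end{proof}

In the rest of this section $G$ is trivial, and $v_M$ denotes the normalized kernel vector of $M(\rho)$.

\begin{prop}[Conjugacy criterion]\label{prop:rigid}
Let $H$ be a matrix over $W$ of size $n\ge4$ with $H(0)=I$ and $\det H=d$. Let $\Xi$ be locally invariant at $H\oplus I_{2n}$. Suppose $L$ is large and $M,M'$ are polynomial matrices of determinant $d$ close to $H$, both conditions depending only on $H$ and $\Xi$. If
\[M'=UMV,\qquad U,V\in\GL_n(\Z[t],t^L),\qquad V(\rho)v_{M'}\in\R_{>0}\,v_M,\]
and $[U]+[V]=0$ in $K_1(\Z[t],t^L)$, then $\Xi(M\oplus I_{2n})=\Xi(M'\oplus I_{2n})$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:conj}, multiplication by a short word in one block does not change $\Xi$. Neither does multiplication by $\gamma\oplus\gamma^{-1}$ in two blocks, for $\gamma\in\GL_n(\Z[t])$ near $I$. This follows from the block identity
\begin{equation}\label{eq:wh}
\gamma\oplus\gamma^{-1}=E_{12}(\gamma-I)\cdot E_{21}(I)E_{12}(\gamma^{-1}-I)E_{21}(-I)\cdot E_{21}(I-\gamma).
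\end{equation}

\emph{Step 1: a real path.} The map $S\mapsto S(\rho)v_M$ from $\cS_L$ to $\R^n\setminus\{0\}$ is onto and has local sections, given by products of matrices $E_{ij}(c(t/\rho)^L)$. So it is a fibre bundle with path connected total space and simply connected base. Hence the preimage $\mathcal{P}$ of the ray through $v_M$ is path connected. For $S\in\mathcal{P}$, the matrix $MS^{-1}M^{-1}$ lies in $\cS_L$ and depends continuously on $S$, as in Lemma~\ref{lem:real}.

Write $M'=aMb$ with $a,b$ near $I$ as in that lemma. Then $Vb^{-1}\in\mathcal{P}$ and $(a^{-1}U)M(Vb^{-1})=M$. So we can join $(I,I)$ to $(a^{-1}U,Vb^{-1})$ through pairs which fix $M$. Continue along $(a(st)a^{-1}U,\,Vb^{-1}b(st))$. We obtain a path $(U_s,V_s)$ in $\cS_L^2$ from $(I,I)$ to $(U,V)$ along which $U_sMV_s$ stays near $H$.

\emph{Step 2: tracking the path.} Track $U_s$ by $u(s)$, with jumps on the left, and $V_s$ by $w(s)$, with jumps on the right. Then $u(s)Mw(s)$ stays near $H$ and changes by short words. So $M''=u(1)Mw(1)$ satisfies $\Xi(M''\oplus I)=\Xi(M\oplus I)$.

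Moreover $M'=\gamma M''\gamma'$, where $\gamma=Uu(1)^{-1}$ and $\gamma'=w(1)^{-1}V$ are within $O(r^L)$ of $I$. By \eqref{eq:wh},
\[\Xi(M'\oplus I_{2n})=\Xi(M''\oplus\kappa\oplus I_n),\qquad\kappa=\gamma\gamma'.\]
The class of $\kappa$ in $K_1(\Z[t],t^L)$ is $[U]+[V]=0$.

\emph{Step 3: removing $\kappa$.} Work at level $L'=\lfloor L/2\rfloor$. By (K1) and (K2), $\kappa$ is a word in matrices $E_{ij}(\pm t^k)$ with $k\ge L'$. Scaling the letters one after another gives a path from $I$ to $\kappa$ in $\cS_{L'}$, which is tracked by the partial products of the word. A second path is $\kappa(st)$, which is tracked by the constant $I$. The two paths are homotopic relative to their endpoints.

Choose paths $S^0,\dots,S^m$ in such a homotopy, starting and ending with these two, such that $(S^j_s)^{-1}S^{j+1}_s$ is always within $r^{L'}$ of $I$. Track the intermediate paths by Lemma~\ref{lem:track}, and denote all the trackings by $a_j(s)$. Their endpoints $\kappa_j$ are within $O(r^{L'})$ of $I$, with $\kappa_0=\kappa$ and $\kappa_m=I$.

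The step function $a_j(s)^{-1}a_{j+1}(s)$ starts at $I$, stays within $O(r^{L'})$ of $I$, and jumps by short words on the left or on the right. Together with \eqref{eq:wh} this gives
\[\Xi(M''\oplus\kappa_j\oplus I)=\Xi(M''\oplus\kappa_j\oplus\kappa_j^{-1}\kappa_{j+1})=\Xi(M''\oplus\kappa_{j+1}\oplus I).\]
Hence $\Xi(M''\oplus\kappa\oplus I)=\Xi(M''\oplus I\oplus I)$.
\end{proof}

\section{From Models to $G$-SFTs}\label{sec:eq}

Fix an admissible model $(\Sigma,M)$. We may add free orbits to $\Omega$ and corresponding identity blocks to $M$. Put $J=\sum_gg\in\Z G$. The following estimate supplies the positivity we need.

\begin{lem}[A monotone series]\label{lem:mono}
Let $1<\nu<\lambda$ and define $p=\sum p_kt^k$ by
\[1-p=\exp\Bigl(-\sum_{k>N}(\lambda^k-\nu^k)t^k/k\Bigr).\]
Then $p$ converges for $|t|<1/\nu$, and $p_k/\nu^k$ is non-decreasing. For large $N$ we have $p_k\ge\nu^k$ for all $k>N$.
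\end{lem}
\begin{proof}
We have $(1-\nu t)(1-p)=(1-\lambda t)\sum_k f_k\lambda^kt^k$, where
\[\sum_kf_kt^k=\exp\Bigl(\sum_{j=1}^N\alpha_jt^j/j\Bigr),\qquad\alpha_j=1-(\nu/\lambda)^j.\]
This proves convergence, and for monotonicity it suffices to show that $f_k$ is non-increasing. We have $f_0=1$ and $f_k=\alpha_1$ for $1\le k\le N$. For $k>N$, the recursion $kf_k=\sum_j\alpha_jf_{k-j}$ gives
\[kf_k-(k-1)f_{k-1}=\sum_{j=1}^N(\alpha_j-\alpha_{j-1})f_{k-j}-\alpha_Nf_{k-N-1}.\]
By induction the right side is at most $0$, since the $\alpha_j$ increase from $\alpha_0=0$. So $f_k\le f_{k-1}$. Finally $p_{N+1}=(\lambda^{N+1}-\nu^{N+1})/(N+1)$.
\end{proof}

\begin{prop}[An equivariant base]\label{prop:baseG}
After adding at least four free orbits to $\Omega$, there is a base $B_G\in\Sigma+t\cT[[t]]$ such that $I-B_G$ has the same Lefschetz numbers as $M$.
\end{prop}
\begin{proof}
Admissibility implies $\ell_k(M,g)\ge0$. So in \eqref{eq:eig} the root of unity belonging to $\lambda$ is $1$. Choose $\theta\in(\sqrt\lambda,\lambda)$ larger than the moduli of the other eigenvalues of $A$ and than the growth rate of $\Sigma$. Then $\ell_k(M,g)=\lambda^k+O(\theta^k)$. By \eqref{eq:orb} the orbit numbers of the model are
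\[c_k([g])=\frac{\lambda^k}{k\,|C_G(g)|}+O(\theta^k).\]

\emph{A subsystem of large entropy.} Choose $\nu_0\in(\theta,\lambda)$ and put $f=\lceil\nu_0^b\rceil(t^b+t^{b+1})$. Consider a free orbit of vertices with the edges $fJ$. Its growth rate $\nu$ tends to $\nu_0$ as $b\to\infty$. Its Lefschetz numbers are the power sums of the reciprocal roots of $1-|G|f$. They vanish for $k<b$ and are at most $(b+1)\nu^k$.

Hence for large $b$ we have $\theta<\nu<\lambda$, and the orbit numbers $c'_k$ of this graph satisfy $0\le c'_k\le c_k$. Fix such a $b$. The root $\nu$ is simple and strictly dominant, so we can increase $\theta$, keeping $\theta<\nu$, to make these Lefschetz numbers $\nu^k+O(\theta^k)$.

\emph{The short orbits.} Let $Z$ be the disjoint union of $\Sigma$, the graph $fJ$, and $c_k([g])-c'_k([g])$ free orbits of vertices with edges $gt^k$, for all classes $[g]$ and all $k\le N$. Put
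\[m_k(g)=\ell_k(M,g)-\ell_k(I-Z,g).\]
Then $m_k=0$ for $k\le N$. For $k>N$ the cycles contribute only through proper divisors of $k$, so
\[m_k(g)=\lambda^k-\nu^k+O(\theta^k),\]
uniformly in $N$.

\emph{The return series.} Let $\beta_k$ be the central element of $\R G$ with $\tr_g\beta_k=m_k(g)$. The idempotent $\pi=J/|G|$ has $\tr_g\pi=1$, so $\beta_k=(\lambda^k-\nu^k)\pi+O(\theta^k)$ for $k>N$. The series
\[S=\exp\Bigl(-\sum_{k>N}\beta_kt^k/k\Bigr)\]
has Lefschetz numbers $m_k$, and its orbit numbers are integers. It equals $(1-\pi p)(1+\delta)$, with $p$ from Lemma~\ref{lem:mono}. Here $\delta$ has order greater than $N$, and its norm $\|\delta\|'$ at radius $1/\nu$ tends to $0$ as $N\to\infty$.

We make $S$ integral one degree at a time. Suppose its coefficients below degree $k$ lie in $\Z G$, and let $s$ be the coefficient of $t^k$. Comparing $S$ with its truncation below degree $k$, Lemma~\ref{lem:int} shows that the coefficients of $s$ have an integer sum over each conjugacy class. So there is $y\in\R G$ with zero traces and coefficients bounded by $|G|$ such that $s+y\in\Z G$. Replace $S$ by $S\exp(yt^k)$. This does not change the Lefschetz numbers. The product of all corrections is within $O(\nu^{-N})$ of $1$ at radius $1/\nu$.

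We thus obtain a convergent series $q\in t^{N+1}\Z G[[t]]$ such that $1-q$ has Lefschetz numbers $m_k$ and
\[q=\pi p+\pi p\delta-\delta\]
for a new $\delta$, still with $\|\delta\|'\to0$. By Lemma~\ref{lem:mono}, the coefficients of $t^k$ in $\pi p\delta$ and in $\delta$ have entries bounded by $\|\delta\|'p_k$. Fix $N$ large. Then every entry of $q_k$ is at least $\nu^k/(2|G|)$ for all $k>N$.

\emph{The base.} Add one more free orbit $O$, and choose the hub in it. Put $z=t^{b'}/(1-t)^2$, and let all entries between $O$ and the vertices of $Z$, in both directions, be $z$. On $O$ itself put $q-z^2hJ$, where $h$ is the sum of the entries of $(I-Z)^{-1}$. The coefficients of $h$ are $O(\nu^k)$, so this block is non-negative and thick for large $b'$.

In the resulting matrix $I-B_G$, the Schur complement of $I-Z$ is $1-q$. So $I-B_G$ has the Lefschetz numbers of $M$, and in particular determinant $d$.
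\end{proof}

\begin{prop}[$G$-SFTs near the equivariant base]\label{prop:GSFT}
\leavevmode
\begin{enumerate}[(i)]
\item For large $L$ there is $M_L\in I-\Sigma+t\cT[t]$, with $\cok M_L\cong\cok M$ equivariantly, which is congruent to $I-B_G$ modulo $t^L$ and within $O(r^L)$ of it.
\item Let $M'\in I-\Sigma+t\cT[t]$ be near $I-B_G$. Then $\Xi_{B_G}(M')$ is the class of a mixing SFT with a $G$-action which satisfies (b) and has dimension module $\cok M'$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Put $H=I-B_G$. The matrix $MH^{-1}$ lies in $I+t\cT[[t]]$ and has zero Lefschetz numbers. So its first non-zero coefficient of positive degree has zero traces. By Lemma~\ref{lem:span} we can remove it by multiplying $M$ on the left by transvections. Repeating this, we may assume $M\equiv H\bmod t^L$.

The Perron vector of $B_G(\rho)$ is invariant. So Lemma~\ref{lem:real} gives $M=aHb$ with $a,b\in\cS_L$. By Lemma~\ref{lem:track} we have $a=a_1S$ and $b=S'b_1$, where $a_1,b_1$ are products of transvections of level $L$, and $S,S'$ are within $O(r^L)$ of $I$. Take $M_L=a_1^{-1}Mb_1^{-1}=SHS'$.

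(ii) Regard $B_G$ as the union of $\Sigma$ and free orbits of edges. Choose an invariant frame with $\Sigma\subseteq\cC$, and let $\Gamma_0$ be the union of its edges. Then $G$ acts freely on the marker words. The negative part of $I-M'-\Gamma_0$ lies in $t\cT[t]$, so it is the matrix of an invariant set $F$ of marker words. We can choose $\Gamma$ to consist of $\Gamma_0$ and free orbits of edges.

Now $G$ acts on $X_{\Gamma,F}$, which contains $X_\Sigma$. Every other point uses an edge with trivial stabilizer. Lemma~\ref{lem:pres} identifies the dimension module. Finally, a left ray and a right ray which avoid $F$ can be joined by a marker word not in $F$ of any large length, and this creates no forbidden word. So $X_{\Gamma,F}$ is mixing.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We need two more algebraic facts. The regular representation induces transfer maps from the $K$-groups of $\Z G[t]$ and its truncations to those of $\Z[t]$. The first lemma is the only place where the Sylow subgroups enter.

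\begin{lem}[Surjectivity of the transfer]\label{lem:transfer}
If the Sylow subgroups of $G$ are cyclic, then the transfer $K_1(\Z G[t],t^L)\to K_1(\Z[t],t^L)$ is onto.
\end{lem}
\begin{proof}
We use the Dennis--Stein symbols $\langle a,b\rangle$, written additively, see \cite[III.5.11]{Wei13}. They are defined when $1-ab$ is a unit, they equal the Steinberg symbol $\{1-ab,b\}$ when $b$ is a unit, and they satisfy
\[\langle a,b\rangle=-\langle b,a\rangle,\quad \langle a,b\rangle+\langle a,c\rangle=\langle a,b+c-abc\rangle,\quad\langle a,bc\rangle=\langle ab,c\rangle+\langle ac,b\rangle.\]
Put $\sigma_k=\langle t^{k-1},t\rangle$. For $R=\Z[t]/t^L$, the group $K_2(R,t)$ is generated by the $\langle x,b\rangle$ with $x\in tR$. Let $\mathcal{K}$ be its subgroup generated by $\sigma_1,\dots,\sigma_L$.

It is known that $\mathcal{K}=K_2(R,t)$, see \cite{Rob79}. Here is the short argument. By the first two relations, $\mathcal{K}$ contains all $\langle f,t\rangle$. The third relation gives $\langle x,tc\rangle=\langle xt,c\rangle+\langle xc,t\rangle$, which lies in $\mathcal{K}$ by downward induction on the order of $x$. Since $\langle x,1\rangle=0$, the second relation then gives $\langle x,b\rangle\in\mathcal{K}$ for all $b$.

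As $K_1(\Z[t])=\{\pm1\}$, the boundary map $K_2(R)\to K_1(\Z[t],t^L)$ is onto. It kills $K_2(\Z)$ and commutes with transfers. So it suffices to show that the image of the transfer on $K_2$ contains $\mathcal{K}$.

We may compute in $K_2(\Z((t)))$. Indeed, $K_2(\Z[[t]])$ embeds in this group by the localization sequence, since the resolution $0\to\Z[[t]]\to\Z[[t]]\to\Z\to0$ makes the preceding map zero. There $\sigma_k=\{1-t^k,t\}$. Hence $k\sigma_k=0$, and $\mathcal{K}$ is finite. The Steinberg relations also give
\[\{1-x,-1\}=\{1-x^2,-1\}-\{1-x^2,x\}\qquad\text{for }x=t^k.\]
By iteration, the image of $\{1-t^k,-1\}$ in $\mathcal{K}$ is a combination of the $\sigma_{k'}$ with $k'>k$.

Let $H=\langle h\rangle$ be a Sylow $p$-subgroup, possibly trivial. Inducing from $H$ to $G$ multiplies the transfer by $[G:H]$, which is prime to $p$. It therefore suffices to show that the transfers from $H$ contain the $p$-primary component of each $\sigma_k$. We use downward induction on $k$. Write $k=jm$ with $m=\gcd(k,|H|)$, and let $g=h^{|H|/m}$. The norm of $1-gt^j$ from $\Z[\langle g\rangle]((t))$ to $\Z((t))$ is $1-t^k$.

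If $m=|H|$, the projection formula shows that $\langle gt^{j-1},t\rangle$ has transfer $\sigma_k$.

Otherwise $p\nmid j$. The transfer of $\{1-gt^j,h\}$ from $H$ to $\langle g\rangle$ is $\{1-gt^j,\pm g\}$. Since $\{1-gt^j,gt^j\}=0$, we have $\{1-gt^j,g\}=-j\{1-gt^j,t\}$. So the full transfer is $-j\sigma_k$ plus a multiple of $\{1-t^k,-1\}$. Take $p$-primary components and use the induction hypothesis.
\end{proof}

The second lemma is Fitting's lemma with a congruence condition.

\begin{lem}[Lifting module isomorphisms]\label{lem:fit}
Let $M\equiv M'\bmod t^L$ be $n\times n$ polynomial matrices with constant term $I$. Every isomorphism $\phi\colon\cok M\to\cok M'$ is induced by a matrix $V$ such that
\[M'\oplus I_n=U(M\oplus I_n)V,\qquad U,V\in\GL_{2n}(\Z[t],t^L).\]
\end{lem}
\begin{proof}
Let $\Phi,\Psi$ be matrices which lift $\phi,\phi^{-1}$. Since $M$ and $M'$ are invertible modulo $t^L$, we can choose $\Phi\equiv\Psi\equiv I\bmod t^L$. Let $V$ be the composition of the invertible maps
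\[(x,y)\mapsto(x-y\Psi,y),\qquad(x,y)\mapsto(x,x\Phi+y),\qquad(x,y)\mapsto(y,y-x),\]
applied in this order. Then $V\equiv I\bmod t^L$. The first coordinate of $(x,y)V$ is $x\Phi+y(I-\Psi\Phi)$, which represents $\phi([x])$. So $V$ maps the row module of $M\oplus I$ onto that of $M'\oplus I$. This defines $U$, and $U\equiv I\bmod t^L$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Proposition~\ref{prop:GSFT}. Now assume that the Sylow subgroups are cyclic. Let $B$ be a common refinement of $B_X$ and $B_G$, of size $n$. Put $H=(I-B)\oplus I_n$, and use Corollary~\ref{cor:ext} to extend $\Xi_B$ to a function which is locally invariant at $H\oplus I_{4n}$. We fix $r$ after choosing all these bases and refinements. Then we let $L$ be large.

Transport $M_L$, and a presentation of $X$ from Proposition~\ref{prop:baseX}, to $B$ by Proposition~\ref{prop:trans}. Take all approximations within $r^L$ of their limits. We obtain polynomial matrices $M_1=P(M_L\oplus I)Q$ and $M_2$, where $P,Q\in\GL(\Z[t])$ stay bounded as $L$ grows. Both are congruent to $I-B$ modulo $t^L$, both tend to $I-B$ as $L\to\infty$, and both have cokernel $D$. Moreover $\Xi_B(M_2)$ is the class of $X$.

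By Lemma~\ref{lem:fit} we have $M_2\oplus I=U(M_1\oplus I)V$, and $V(\rho)v_{M_2\oplus I}=c\,v_{M_1\oplus I}$ for some $c\ne0$. The number $c$ is the factor by which $\phi$ scales the functionals $x\mapsto x(\rho)v$ on the two cokernels. Replacing $\phi$ by $-\phi$ if necessary, we may assume $c>0$.

By Lemma~\ref{lem:transfer} and (K1), there is $\gamma_0\in\GL_4(\Z G[t],t^L)$ whose transfer is $[U]+[V]$. Let it act on four free orbits of $\Omega$, and extend it by the identity. By \eqref{eq:eig} its Lefschetz numbers vanish, so $\gamma_0\in\cS_L$. By Lemma~\ref{lem:track}, multiplying $\gamma_0$ by transvections of level $L$ gives an invertible matrix $\gamma\in I+t^L\cT[t]$ within $O(r^L)$ of $I$. Its class in $K_1(\Z[t],t^L)$ is still $[U]+[V]$.

The matrix $\gamma M_L$ has the same cokernel as $M_L$. By Proposition~\ref{prop:GSFT}, $\Xi_{B_G}(\gamma M_L)$ is the class of an SFT with an action satisfying (a) and (b). Put $\tilde\gamma=P(\gamma\oplus I)P^{-1}$. Proposition~\ref{prop:trans} gives $\Xi_{B_G}(\gamma M_L)=\Xi_B(\tilde\gamma M_1)$. Finally
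\[M_2\oplus I=\bigl(U(\tilde\gamma^{-1}\oplus I)\bigr)\,(\tilde\gamma M_1\oplus I)\,V.\]
The classes of the two outer factors add up to zero, and $\tilde\gamma M_1$ has the same kernel at $\rho$ as $M_1$. By Proposition~\ref{prop:rigid}, $\Xi_B(\tilde\gamma M_1)=\Xi_B(M_2)$. So the SFT carrying the action is conjugate to $X$.
\end{proof}

\section{Inert Actions and the Theorems of Kim, Roush and Long}

For inert actions we use models in which $G$ acts trivially on $\Omega$. Then $\cT$ consists of the integer matrices divisible by $|G|$. We also use that $\SL_n((\Z/m\Z)[t])$ is generated by elementary matrices, so that its elements lift to $\SL_n(\Z[t])$.

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Let $G=\Z/p\Z$. Consider a model with trivial action on $\cok M$ and on $X_\Sigma\cong X_C$. By \eqref{eq:eig}, the Lefschetz numbers of $M(I-\Sigma)^{-1}$ are $\sum_{j\mid k}jn_j$ for every $g$. Solving \eqref{eq:orb}, we find that $c_k(g)=\gamma_k$ for all $g\ne1$, where
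\[p\gamma_k=n_k+\gamma_{k/p},\qquad p\,c_k(1)=n_k-(p-1)\gamma_{k/p}.\]
Here $\gamma_{k/p}=0$ if $p\nmid k$. So $c_k(1)\ge0$ for all $k$ is condition (ii). By induction this implies $n_k\ge0$ and $\gamma_k\ge0$. Hence the model is admissible if and only if (ii) holds.

Suppose the automorphism exists, and take its model from Proposition~\ref{prop:nec}. We have just seen that (ii) holds. Apply Tate cohomology to
\[0\to\Z[t]^\Omega\xrightarrow{M}\Z[t]^\Omega\to D\to0.\]
The permutation module has $\hat H^1=0$ and $\hat H^0=\mathbb{F}_p[t]^{\Omega^G}$. The ideal $\cT$ acts as zero on $\hat H^0$, so $M$ acts there as $I-\Sigma$. Thus $\hat H^0(G,D)\cong D_C/pD_C$. Since the action on $D$ is trivial, $\hat H^0(G,D)=D/pD$. This is (i).

Conversely assume (i) and (ii). Pad $A$ and $C$ with zeros to the same size, with at least one zero row and column each. By the Smith normal form, $I-tA$ and $I-tC$ are equivalent over $\mathbb{F}_p[t]$. Their determinants agree modulo $p$, having constant term $1$. Using the extra coordinate, we can take the equivalence in $\SL$.

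Lifting it gives $M=U(I-tA)V\equiv I-tC\bmod p$ with $U,V\in\SL(\Z[t])$. Replace $M$ by $M(0)^{-1}M$. Then $(tC,M)$, with trivial action, is an admissible model. Apply Theorem~\ref{thm:main}.
\end{proof}

Corollary~\ref{cor:full} follows. For the full $m$-shift the module $D/pD=\mathbb{F}_p[t]/(1-mt)$ has dimension at most one, so (i) reduces to the stated congruence.

\begin{cor}[Free inert actions depend only on the zeta function]
Let $G$ have cyclic Sylow subgroups. Then $X_A$ has a free inert $G$-action if and only if the orbit numbers defined by \eqref{eq:orb} from $\ell_k(g)=\tr A^k$ are non-negative integers.
\end{cor}
\begin{proof}
Necessity follows from \eqref{eq:eig}. For the converse, regard $d$ as a matrix over a one-point $G$-set. It has the given orbit numbers. Suppose $d_k$ is its first coefficient with $k\geq1$ which is not divisible by $|G|$. Compare $d$ with its truncation below degree $k$. By Lemma~\ref{lem:int} we get $c_k(d,[1])\equiv-d_k/|G|\bmod\Z$, a contradiction.

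So $d\equiv1\bmod|G|$. Hence $U(I-tA)\equiv I\bmod|G|$ for some $U\in\SL(\Z[t])$, and we may take $U(0)=I$. This matrix and a graph $\Sigma$ without edges form an admissible model.
\end{proof}

\section{Deciding the Existence of Free Actions}

Let $G$ be cyclic. By Proposition~\ref{prop:nec} and Theorem~\ref{thm:main}, $G$ acts freely on $X$ if and only if $D$ has a $\Z G[t]$-module structure, extending the action of $t$, which is presented by a square matrix $M$ over $\Z G[t]$ with $M(0)=I$ and non-negative orbit numbers. We show that this can be checked. We freely use the standard algorithms for number fields and for finitely presented modules over polynomial rings over $\Z$.

\begin{lem}[Finitely many candidates]\label{lem:cand}
One can compute a finite list of finitely presented $\Z G[t]$-modules such that every such structure on $D$ is isomorphic to one in the list.
\end{lem}
\begin{proof}
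Put $R=\Z G[t]/(d)$, $V=D\otimes\Q$ and $n=\deg d$. Let $t^{-1}=s+y$ be the Jordan decomposition in $\Q[t]/(d)$, with $y$ nilpotent. Let $\mathcal{O}$ be the maximal order of $\Q G\otimes\Q[s]$, and put $T=\mathcal{O}[s^{-1}]$. This is a product of Dedekind domains $T_i$.

The ring $T[y]$ is spanned over $R$ by products of a basis of $\mathcal{O}$ with powers of the nilpotent elements $y$ and $s^{-1}-t$. So we can compute an integer $\delta\ge1$ with $\delta T[y]\subseteq R$ and $\delta y\in\Z[t]/(d)$. We can also compute $\delta'\ge1$ which kills the $\Z$-torsion of $D/(\delta y)^jD$ for all $j\le n$. Neither number depends on an action of $G$.

Given an action, put $D_1=T[y]D$ and $e=\delta\delta'$. Then $\delta D_1\subseteq D\subseteq D_1$ and
\[e(D_1\cap y^jV)\subseteq y^jD_1\qquad\text{for }j\le n.\]
Let $K_j$ be the kernel of $y^j$ on $D_1$, and let $K_j'$ be the saturation of $K_{j-1}+yK_{j+1}$ in $K_j$. The torsion-free $T$-module $K_j/K_j'$ is projective, so $K_j=K_j'\oplus P_j$. The usual construction of a Jordan basis shows that the $P_j$ generate a submodule
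\[D_0\cong\bigoplus_jP_j[y]/(y^j).\]

Let $x\in K_j'$. Then $y^{j-1}x\in y^jV$, so $ey^{j-1}x=y^jw$ for some $w\in D_1$. It follows that $w\in K_{j+1}$ and $ex-yw\in K_{j-1}$. Therefore
\[e\,y^iK_j\subseteq D_0+y^iK_{j-1}+y^{i+1}K_{j+1}.\]
The module $y^iK_j$ is zero if $j\le i$ or $i\ge n$. Starting from $D_1=K_n$ and iterating, we get $e^{2n}D_1\subseteq D_0$.

Each component of $P_j$ is the sum of a free module and an ideal. By Minkowski's bound, it contains a free submodule whose quotient is killed by a computable integer. So after rescaling, $\delta''S\subseteq D\subseteq S$ for a computable $\delta''\ge1$ and a direct sum $S$ of modules $T_i[y]/(y^j)$ of total rank $n$. There are finitely many such $S$, and each $S/\delta''S$ is finite. List all intermediate $\Z G[t]$-modules.
\end{proof}

Let $D'$ be a module in this list, and let $\Delta\in\Q G[t]$ be the determinant over $\Q G$ of $1-tx$, where $x$ is the action of $t^{-1}$ on $D'\otimes\Q$. This determinant is computed in each field factor of $\Q G$.

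\begin{lem}[Square presentations]\label{lem:square}
The module $D'$ is presented by a square matrix $M$ over $\Z G[t]$ with $M(0)=I$ if and only if $\Delta$ lies in $\Z G[t]$ and generates the zeroth Fitting ideal of $D'$.
\end{lem}
\begin{proof}
If $M$ exists, then $\det M=\Delta$. Conversely, write $D'=\Z G[t]^m/P$. Locally the Fitting ideal is generated by one maximal minor of the relations, and this minor is not a zero divisor since $\Delta(0)=1$. By Cramer's rule the corresponding $m$ relations form a local basis of $P$. So $P$ is projective of rank $m$, and $\bigwedge^mP\cong(\Delta)$ is free.

Plumstead's theorem \cite{Plu83} says that over $R_0[t]$, with $R_0$ commutative Noetherian, a projective module of rank greater than $\dim R_0$ has a free summand of rank one. As $\dim\Z G=1$, the module $P$ is free. Let $M$ be the matrix of a basis. Its determinant is a unit multiple of $\Delta$, so $M(0)$ is invertible, and we replace $M$ by $M(0)^{-1}M$.
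\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Run through the list of Lemma~\ref{lem:cand}. Discard the modules which fail the test of Lemma~\ref{lem:square}, and for the others find $M$ by search.

Forgetting $G$ and linearizing $M$ gives an integer matrix $A'$ with $\cok(I-tA')\cong D'$. This module is isomorphic to $D$ if and only if $A'$ and $A$ are shift equivalent over $\Z$, which is decidable by a theorem of Kim and Roush \cite{KR88}. Discard the modules for which this fails.

It remains to test the signs of the orbit numbers. If $G$ acts non-trivially on the $\lambda$-eigenline, some Lefschetz number is negative by \eqref{eq:eig}, and the model is not admissible. Otherwise \eqref{eq:orb} and \eqref{eq:eig} give $c_k(g)=\lambda^k/(k|G|)+O(\theta^k)$, with a computable constant and a computable $\theta<\lambda$. So only finitely many orbit numbers have to be checked. A free action exists if and only if some module passes all three tests.
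\end{proof}

\end{document}
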